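\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\oM}{M}
\DeclareMathOperator{\oH}{H}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}

\begin{document}

\title[Twisted periods on inner forms]{Multiplicity one for twisted linear and Shalika periods on all inner forms of $\GL_n$}
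\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $D$ be a central division algebra over a non-archimedean local field of arbitrary characteristic. We show that on every standard module of $\GL_{p+q}(D)$, and hence on every irreducible smooth representation, a linear functional transforming by a given character of $\GL_p(D)\times\GL_q(D)$ is unique up to scalars. No condition is imposed on $D$, $p$, $q$ or the character. We prove the same for twisted Shalika periods, and for twisted periods along the centralizer of a separable quadratic extension.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field of arbitrary characteristic, and let $D$ be a central division algebra of dimension $d^2$ over $F$. Put $G_n:=\GL_n(D)$ for $n\geq 0$. Characters of $F^\times$ are viewed as characters of $G_n$ through the reduced norm $\Nrd$. All representations are smooth and complex. A \emph{standard module} of $G_n$ is a normalized induced representation $\Delta_1\times\cdots\times\Delta_k$, where the $\Delta_i$ are irreducible and essentially square integrable, with non-increasing real exponents. Every irreducible representation is a quotient of a standard module. Thus the three theorems below hold in particular for all irreducible representations.

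Fix a non-trivial character $\psi$ of $F$. For a character $\eta$ of $F^\times$, define the Shalika subgroup $S_n\subset G_{2n}$ and its character $\psi_\eta$ by
\[
 S_n:=\left\{\mat ab0a \;\middle|\; a\in G_n,\ b\in\oM_n(D)\right\},\qquad
 \psi_\eta\left(\mat ab0a\right):=\eta(a)\,\psi(\Trd(a^{-1}b)),
\]
where $\Trd$ is the reduced trace.

\begin{introtheorem}\label{thmA}
For every standard module $\pi$ of $G_{2n}$ and every character $\eta$ of $F^\times$,
\[
 \dim\Hom_{S_n}(\pi,\psi_\eta)\leq 1.
\]
\end{introtheorem}

Suppose that $\pi$ is irreducible and $F$ has characteristic zero. For $D=F$, Theorem \ref{thmA} is then due to Jacquet and Rallis \cite{JR} when $\eta$ is trivial, and to Chen and Sun \cite[Theorem A]{CS} for all $\eta$. Nien \cite{Ni} proved the uniqueness of Shalika models for $d\leq2$. The case of general $D$ and trivial $\eta$ is in \cite{ALMSY}. Our main result concerns linear periods.

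\begin{introtheorem}\label{thmB}
For all $p,q\geq0$, every standard module $\pi$ of $G_{p+q}$ and every character $\chi$ of $G_p\times G_q$,
\[
 \dim\Hom_{G_p\times G_q}(\pi,\chi)\leq 1.
\]
\end{introtheorem}

Again the earlier results concern irreducible representations in characteristic zero. For $D=F$, the trivial character is treated in \cite{JR}. Chen and Sun \cite[Theorem B]{CS} treat $p=q$ with finitely many characters excluded for each $\pi$, and Lu \cite{Lu1} treats $q=p+1$ under a similar restriction, as well as $p=1$. Recently Li, Lu and Xiao \cite{LLX} settled all $p$, $q$ and $\chi$ for $d\leq 2$. For general $D$ the problem was formulated by Lu \cite{Lu3}, who solved it for certain classes of representations. For general $D$ it is also known when $\chi$ is trivial and either $|p-q|\leq1$ or $\pi$ is unitary or generic \cite[Theorem 2.5]{ALMSY}, and when $p=1$ and $\chi$ is positive \cite{Sh}.

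Theorem \ref{thmB} removes the restrictions on $D$ and on the characteristic. Together with the archimedean theorem of Li and Xiao \cite{LX}, it gives the uniqueness of twisted linear periods of irreducible representations for all inner forms of $\GL_n$ over all local fields. The extension to standard modules is left open in the introduction of \cite{ALMSY}, even for trivial $\chi$. Its analogue for the pair $(\GL_{n+1},\GL_n)$ is due to Chan \cite{Ch}. We do not treat archimedean standard modules.

The method also covers the non-split forms of $G_p\times G_p$.

\begin{introtheorem}\label{thmC}
Let $E\subset\oM_n(D)$ be a separable quadratic field extension of $F$, and let $B$ be its centralizer. For every standard module $\pi$ of $G_n$ and every character $\mu$ of $E^\times$,
\[
 \dim\Hom_{B^\times}(\pi,\mu\circ\Nrd_B)\leq1.
\]
\end{introtheorem}

For irreducible $\pi$, this question is stated by Broussous and Matringe \cite{BM}. Extending work of Guo \cite{Guo}, they answer it for trivial $\mu$ in characteristic different from $2$. Lu \cite{Lu2} treats all $\mu$ for quaternion algebras in characteristic zero.

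The proofs in \cite{CS,LLX} use the transpose. It has no substitute when $d\geq3$, since $\oM_n(D)$ then has no $F$-linear anti-automorphism. We use instead the operation $f(g)\mapsto\eta(g)f(wg^{-1}w^{-1})$ on generalized functions, for a suitable element $w$. It proves Theorems \ref{thmA} and \ref{thmC} for irreducible unitary representations and unitary characters. For the Shalika group, this rests on a classification of certain pairs of square-zero operators (Lemma \ref{nilpair}).

Everything else is reduced to the unitary case by the geometric lemma. That lemma has been used to classify distinguished standard modules, for example in \cite{Gur,Ma,ALMSY}. To bound multiplicities, we group the factors of a standard module into three blocks in such a way that only one orbit contributes. The grouping depends on $\chi$ through a truncation of the exponent. It is in the spirit of the slope decompositions of modules over quiver Hecke algebras \cite{TW}.

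Section \ref{secstd} collects facts on standard modules, and Section \ref{secunit} treats unitary representations. Section \ref{secfil} sets up two filtrations. Theorems \ref{thmA} and \ref{thmC} are proved in Section \ref{secAC}, and Theorem \ref{thmB} in Section \ref{secB}.

\section{Standard modules}\label{secstd}

\subsection{Words and exponents}
Put $\nu:=|\cdot|_F^{d}$. We write $\delta_Q$ for the modulus character of a group $Q$. For the upper triangular parabolic subgroup with Levi factor $G_a\times G_b$, it is $\nu^b\otimes\nu^{-a}$. Normalized parabolic induction is denoted by $\times$ or $\Ind$, and the normalized Jacquet functors by $J_{n_1,\dots,n_l}$. Unnormalized compact induction is denoted by $\ind$.

The \emph{exponent} $e(\pi)$ of an irreducible representation of $G_n$ ($n\geq1$) is the real number such that $\pi\nu^{-e(\pi)}$ has a unitary central character.

A \emph{word} of a finite length representation $\pi$ is a sequence $(\rho_1,\dots,\rho_l)$ of irreducible cuspidal representations such that $\rho_1\otimes\cdots\otimes\rho_l$ is a subquotient of a Jacquet module of $\pi$. We use the following facts from \cite{BZ2}. An irreducible representation has a word, which is unique up to permutation. The words of $\pi\times\pi'$ are the shuffles of the words of $\pi$ with those of $\pi'$. If $\sigma_1\otimes\cdots\otimes\sigma_l$ is an irreducible subquotient of a Jacquet module of $\pi$, then every concatenation of words of $\sigma_1,\dots,\sigma_l$ is a word of $\pi$.

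We also use the following parts of the classification by segments. See \cite{Ta}, and \cite{BHLS,LM} for arbitrary characteristic.

\begin{itemize}
\item[(S1)] An irreducible essentially square integrable representation $\Delta$ has exactly one word. It has the form $(\rho,\rho\nu^{-s},\dots,\rho\nu^{-ls})$ with $s>0$ and $l\geq0$.
\end{itemize}
Let $e^+(\Delta)$ and $e^-(\Delta)$ be the exponents of the first and the last letter, so that $2e(\Delta)=e^+(\Delta)+e^-(\Delta)$. Write $\Delta\prec\Delta'$ if $e^+(\Delta)<e^+(\Delta')$ and $e^-(\Delta)<e^-(\Delta')$.
\begin{itemize}
\item[(S2)] If no two of $\Delta_1,\dots,\Delta_k$ are related by $\prec$, then their product is irreducible and independent of the order.
\item[(S3)] A standard module $\pi$ has a unique irreducible quotient $L(\pi)$. There is a partial order on the classes of irreducible representations, preserved by the contragredient, such that all constituents of $\ker(\pi\to L(\pi))$ are strictly smaller than $L(\pi)$.
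\end{itemize}
By (S2), a standard module whose factors all have exponent $0$ is irreducible and unitary. Exchanging adjacent factors by means of (S2) also gives the following.
\begin{itemize}
\item[(S4)] If there are no $i<j$ with $\Delta_i\prec\Delta_j$, then $\Delta_1\times\cdots\times\Delta_k$ is isomorphic to the standard module with the same factors.
\end{itemize}

\subsection{Two lemmas}
Both lemmas are well known. The second is a property of Kato modules (compare \cite[Chapter 4]{Kl}).

\begin{lem}\label{pairing}
Let $\pi,\pi'$ be standard modules of $G_n$, and let $\eta$ be a character of $G_n$. Then $\dim\Hom_{G_n}(\pi\otimes\pi',\eta)\leq1$.
\end{lem}
\begin{proof}
After twisting $\pi'$ we may take $\eta=1$. The image of a non-zero homomorphism $\pi\to\pi'^\vee$ has $L(\pi)$ as its unique irreducible quotient and $L(\pi')^\vee$ as its unique irreducible subrepresentation. By (S3), $L(\pi)\leq L(\pi')^\vee\leq L(\pi)$. Since $L(\pi)$ occurs only once in $\pi$, the image is irreducible. Now apply Schur's lemma.
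\end{proof}

\begin{lem}\label{kato}
Let $\rho$ be a character of $G_1$, and let $k\geq1$. The largest quotient of $J_{1,k-1}(\rho^{\times k})$ on which $G_1$ acts by $\rho$ is $\rho\otimes\rho^{\times(k-1)}$. The analogous statement holds for $J_{k-1,1}(\rho^{\times k})$.
\end{lem}
\begin{proof}
We may take $\rho$ trivial. The space $M:=J_{1,\dots,1}(\rho^{\times k})$ has dimension $k!$, and all its constituents are trivial. So the maximal compact subgroup of $G_1^k$ acts trivially, and a uniformizer in the $i$-th copy of $G_1$ acts by $1+y_i$ with $y_i$ nilpotent. Since $\rho^{\times k}$ is irreducible, Frobenius reciprocity gives $\dim M/(y_1,\dots,y_k)M=1$. Hence $M$ is a cyclic $\C[y_1,\dots,y_k]$-module.

The symmetric polynomials act on $M$ through the Bernstein center of $G_k$ (see \cite[Section 2]{BDK}), hence by scalars. Those without constant term act nilpotently, hence by zero. Thus $M/y_1M$ is a non-zero quotient of the coinvariant algebra in $y_2,\dots,y_k$, which has dimension $(k-1)!$. On the other hand, $M/y_1M$ is the minimal Jacquet module of the quotient in question. Each constituent of that quotient is $\rho\otimes\rho^{\times(k-1)}$ and contributes $(k-1)!$ to the dimension. So there is exactly one constituent. For the last assertion use $y_k$ instead of $y_1$.
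\end{proof}

\section{Uniqueness for unitary representations}\label{secunit}

In this section we prove the following result.

\begin{prp}\label{unitary}
The inequalities of Theorems \ref{thmA} and \ref{thmC} hold when $\pi$ is irreducible and unitary, and $\eta$ (respectively $\mu$) is unitary.
\end{prp}

\subsection{A Gelfand--Kazhdan criterion}
Let $R\subset G:=G_n$ be the unit group of an $F$-subalgebra of $\oM_n(D)$. Let $\theta$ and $\eta$ be unitary characters of $R$ and $G$ respectively. Suppose that $w\in G$ normalizes $R$, that $w^2\in R$, and that
\begin{equation}\label{compat}
 \theta(r)\,\theta(wrw^{-1})=\eta(r),\qquad r\in R.
\end{equation}
Put $g^\tau:=wg^{-1}w^{-1}$. The next lemma is a variant of the criterion in \cite{GK}.

\begin{lem}\label{GK}
Assume that every $R$-double coset in $G$ contains an element $g$ with one of the following properties:
\begin{itemize}
\item[(i)] $\theta(r)\neq\theta(g^{-1}rg)$ for some $r\in R\cap gRg^{-1}$;
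\item[(ii)] $g^\tau=r_1gr_2$ for some $r_1,r_2\in R$ with $\theta(r_1r_2)\eta(g)=1$.
\end{itemize}
Then $\dim\Hom_R(\pi,\theta)\leq1$ for every irreducible unitary representation $\pi$ of $G$.
\end{lem}
\begin{proof}
Let $\mathcal D$ be the space of generalized functions $T$ on $G$ such that $T(r_1xr_2)=\theta(r_1r_2)T(x)$ for all $r_1,r_2\in R$. By \eqref{compat}, the formula $T^\tau(x):=\eta(x)T(x^\tau)$ defines an involution of $\mathcal D$. We claim that it is the identity.

The operators $T\mapsto\theta(r_1r_2^{-1})T(r_1^{-1}xr_2)$ and $T\mapsto-T^\tau$ come from an action of a group $\Gamma=(R\times R)\rtimes\Z$ on the trivial line bundle over $G$. We must show that there is no non-zero $\Gamma$-invariant generalized function. The action of $R\times R$ on $G$ is constructible \cite[Theorem 6.15]{BZ1}. So is that of $\Gamma$, because $\tau^2$ preserves each double coset. By \cite[Theorem 6.9]{BZ1}, it therefore suffices to show that no single $\Gamma$-orbit carries a non-zero invariant distribution with values in this bundle. An orbit carries one only if the stabilizer of a point acts on the fiber by a positive character. In case (i), an element of the stabilizer of $g$ acts by a number of modulus one other than $1$. In case (ii), an element acts by $-1$. This proves the claim.

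Suppose that $\Hom_R(\pi,\theta)\neq0$. By unitarity there is a non-zero $\ell'\in\Hom_R(\pi^\vee,\theta^{-1})$. For $f\in C_c^\infty(G)$ we have $\pi(f)\ell'\in\pi^{\vee\vee}=\pi$. For any non-zero $\ell\in\Hom_R(\pi,\theta)$, the formula $T(f):=\ell(\pi(f)\ell')$ defines an element of $\mathcal D$. By the claim, $T(f)=T(f^\dagger)$, where $f^\dagger:=(\eta f)\circ\tau^{-1}$. The map $\dagger$ is an anti-automorphism of the convolution algebra. As $\pi$ is irreducible,
\[
 \ell\circ\pi(f)=0\iff T(f*C_c^\infty(G))=0\iff T(C_c^\infty(G)*f^\dagger)=0\iff\pi(f^\dagger)\ell'=0.
\]
Thus the kernel of the surjection $C_c^\infty(G)\to\pi^\vee$, $f\mapsto\ell\circ\pi(f)$, does not depend on $\ell$. By Schur's lemma, $\ell$ is unique up to a scalar.
\end{proof}

\subsection{Pairs of square-zero operators}
Let $V$ be a finite dimensional right $D$-vector space. Call $X\in\End_D(V)$ \emph{exact} if $\ker X=\im X$. In a suitable basis such an operator equals $X_\circ:=\smat0100$. Its centralizer in $\GL(V)$ is then a Shalika group, and $\psi_\eta$ defines a character $\theta_X$ of it which does not depend on the basis.

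Call a pair $(X,Y)$ of exact operators \emph{relevant} if $\theta_X=\theta_Y$ on their common centralizer. Direct summands of relevant pairs are relevant.

\begin{lem}\label{theta}
Let $X$ be exact, let $c\in\End_D(V)$, and assume that $u:=Xc+cX$ is nilpotent. Then $u$ commutes with $X$, and
\[
 \theta_X(1+u)=\psi\Big(\sum_{j\geq0}(-1)^j\Trd\big(c(Xc)^j\big)\Big).
\]
\end{lem}
\begin{proof}
Write $X=X_\circ$ and $c=\smat{c_{11}}{c_{12}}{c_{21}}{c_{22}}$. Then $u=\smat{c_{21}}{c_{11}+c_{22}}{0}{c_{21}}$, so $c_{21}$ is nilpotent and
\[
 \theta_X(1+u)=\psi\big(\Trd((1+c_{21})^{-1}(c_{11}+c_{22}))\big).
\]
Block multiplication gives $\Trd(c(Xc)^j)=\Trd(c_{21}^j(c_{11}+c_{22}))$.
\end{proof}

For a square matrix $a$ over $D$, put
\[
 g_a:=\mat10a1,\qquad Y_a:=g_aX_\circ g_a^{-1}=\mat{-a}{1}{-a^2}{a}.
\]

\begin{lem}\label{nilpair}
Let $(X,Y)$ be a relevant pair such that $Z:=XY+YX$ is nilpotent. Then $(X,Y)$ is isomorphic to $(X_\circ,Y_a)$ for some nilpotent matrix $a$.
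\end{lem}
\begin{proof}
We use induction on $\dim V$, and assume that $V\neq0$. A monomial in $X,Y$ vanishes unless its letters alternate. The alternating monomials of length $2j+1$ are $Z^jX$ and $Z^jY$. So there is a largest $k\geq1$ such that some monomial of length $k$ is non-zero.

Let $X_i:=X$ for odd $i$ and $X_i:=Y$ for even $i$. Put
\[
 A_i:=X_iX_{i-1}\cdots X_1\quad(0\leq i\leq k+1),\qquad
 B_i:=X_{k+1}X_k\cdots X_{i+2}\quad(-1\leq i\leq k).
\]
These have lengths $i$ and $k-i$. In particular $A_0=B_k=1$ and $A_{k+1}=B_{-1}=0$, while $A_k$ and $B_0$ are the two alternating monomials of length $k$. We first show that
\begin{equation}\label{braid}
 B_0+(-1)^kA_k=0.
\end{equation}

Take any $z\in\End_D(V)$. Put $c_i:=A_izB_i$ for $0\leq i\leq k$, and $u_i:=A_izB_{i-1}$ for $0\leq i\leq k+1$. Then $u_0=u_{k+1}=0$ and
\[
 X_{i+1}c_i+c_iX_{i+1}=u_{i+1}+u_i.
\]
Let $c$ and $c'$ be the sums of the $c_i$ over even and odd $i$ respectively. It follows that
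\[
 u:=u_1+\cdots+u_k=Xc+cX=Yc'+c'Y.
\]
For $j\geq i$ the monomial $B_{i-1}A_j$ has length greater than $k$, so $u_iu_j=0$. Hence $u$ is nilpotent.

Let $j\geq1$. Read cyclically, a product $c_{i_0}Xc_{i_1}X\cdots Xc_{i_j}$ consists of $j+1$ copies of $z$ separated by $j+1$ monomials of total length $(j+1)k+j$. One of these monomials is longer than $k$, so the product has reduced trace zero. By Lemma \ref{theta}, $\theta_X(1+u)=\psi(\Trd c)$. In the same way $\theta_Y(1+u)=\psi(\Trd c')$.

For $0<i<k$ we have $B_iA_i=0$, because $X_{i+2}X_i=0$. Relevance therefore gives
\[
 1=\psi(\Trd c-\Trd c')=\psi\big(\Trd(z(B_0+(-1)^kA_k))\big).
\]
Since $z$ is arbitrary, \eqref{braid} follows.

Let $\Lambda$ be the quotient of the free algebra $F\langle X,Y\rangle$ by $X^2$, $Y^2$, all monomials of length $k+1$, and the relation \eqref{braid}. It has a basis consisting of $1$, two monomials of each length $1,\dots,k-1$, and $A_k$. So it is a local algebra of dimension $2k$ with one dimensional socle $FA_k$, and hence a Frobenius algebra. The free module $P$ of rank one over $\Lambda\otimes_FD^{\op}$ is therefore injective, and its socle $A_kP$ is simple. If $v$ is a vector in any $\Lambda\otimes_FD^{\op}$-module and $A_kv\neq0$, then the map from $P$ sending $1$ to $v$ is injective, and so it splits. In particular $P$ is a direct summand of $V$.

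It remains to identify $P$. Let $a$ be the nilpotent Jordan block of size $k$. Then
\[
 X_\circ Y_a+Y_aX_\circ=-a^2,\qquad Y_a\equiv X_\circ \bmod a,\qquad X_\circ Y_a\equiv aX_\circ\equiv-Y_aX_\circ\bmod a^2.
\]
Hence $(X_\circ,Y_a)$ makes $D^{2k}$ a $\Lambda\otimes_F D^{\op}$-module on which $A_k=\pm a^{k-1}X_\circ\neq0$. Comparing dimensions, we see that this module is $P$. Now apply the induction hypothesis to a complement of $P$ in $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unitary} for Shalika periods]
We apply Lemma \ref{GK} with $R=S_n$, $\theta=\psi_\eta$ and $w=\diag(1_n,-1_n)$. Condition \eqref{compat} is clear. The map $g\mapsto(X_\circ,gX_\circ g^{-1})$ identifies the double cosets with the isomorphism classes of pairs $(X,Y)$ of exact operators. If the pair is not relevant, then (i) holds.

Assume that the pair is relevant. The operator $Z=XY+YX$ commutes with $X$ and $Y$. So the pair is the direct sum of one with $Z$ nilpotent and one with $Z$ invertible. Property (ii) is preserved by direct sums, and we treat the summands separately.

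If $Z$ is nilpotent, Lemma \ref{nilpair} allows us to take $g=g_a$. Then $g^\tau=g$ and $\Nrd g=1$.

If $Z$ is invertible, then $\ker X\cap\ker Y=0$, so $V=\ker X\oplus\ker Y$. In a suitable basis $X=X_\circ$ and $Y=\smat00c0$ with $c$ invertible. We may take $g=\smat01c0$. Then $g^\tau=\diag(-c^{-1},-c^{-1})\,g$ and $\Nrd g=\Nrd(-c)$. Thus (ii) holds in both cases.
\end{proof}

\subsection{Quadratic extensions}
Let $E$, $B$ and $\mu$ be as in Theorem \ref{thmC}, and let $\xi\mapsto\bar\xi$ be the non-trivial automorphism of $E/F$. Call $x\in\oM_n(D)$ \emph{antilinear} if $x\xi=\bar\xi x$ for all $\xi\in E$. By the Skolem--Noether theorem there is an invertible antilinear element $w$, and $\oM_n(D)=B\oplus Bw$. For $b\in B$ and antilinear $x$ we have
\begin{equation}\label{norms}
\begin{gathered}
 \Nrd b=\Nrd_B(b)\Nrd_B(wbw^{-1}),\\
 \Nrd x=\Nrd_B(-x^2),\qquad \Nrd(1+x)=\Nrd_B(1-x^2).
\end{gathered}
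\end{equation}
Indeed, over a separable closure $b$ is block diagonal and $x$ is block antidiagonal, and these become the usual formulas for block determinants.

\begin{proof}[Proof of Proposition \ref{unitary} for $B^\times$]
Take $R=B^\times$, $\theta=\mu\circ\Nrd_B$ and $\eta=\mu|_{F^\times}$. Then \eqref{compat} follows from \eqref{norms}. We show that every $g\in G_n$ has property (ii). This is a twisted form of the stability of double cosets proved in \cite{Guo,BM}. Note that (ii) depends neither on the choice of $w$ nor on the representative of the double coset, and that it is preserved by direct sums.

Fix $X\in E\setminus F$ and put $\epsilon:=X-\bar X$. Then $\epsilon^2\in F^\times$, and $\epsilon$ anticommutes with antilinear elements. Write $g=g_0+g_1$ with $g_0\in B$ and $g_1$ antilinear. Put
\[
 Y:=gXg^{-1},\qquad \bar Y:=g\bar Xg^{-1},\qquad u:=X-Y,\qquad v:=X-\bar Y.
\]
Since $X$ and $Y$ satisfy the same quadratic equation,
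\[
 uX=\bar Yu,\qquad uY=\bar Xu,\qquad u^2+v^2=\epsilon^2,\qquad ug=\epsilon g_1,\qquad vg=\epsilon g_0.
\]
In particular $u^2$ commutes with $X$ and $Y$. On each summand of its Fitting decomposition, $X$ and $Y$ are conjugate by the Skolem--Noether theorem. So $g$ preserves these summands after right multiplication by an element of $B^\times$. We may therefore assume that $u$ is invertible or nilpotent. We shall use the identity
\[
 (1+x)^{-1}=\epsilon(1+x)\epsilon^{-1}(1-x^2)^{-1},
\]
which holds for antilinear $x$ with $1+x$ invertible.

If $u$ is invertible, so is $g_1$. Take $w=g_1$, so that $g=w(1+x)$ with $x$ antilinear. Then
\[
 g^\tau=w(1+x)^{-1}w^{-2}=-\epsilon\cdot g\cdot\epsilon^{-1}(1-x^2)^{-1}w^{-2},
\]
and (ii) follows from \eqref{norms}.

If $u$ is nilpotent, then $v$ and $g_0$ are invertible. Replacing $g$ by $gg_0^{-1}$, we may assume that $g=1+x$ with $x$ antilinear. Then $u^2=-\epsilon^2x^2(1-x^2)^{-1}$, so $x$ is nilpotent. The operator $x$ is semilinear over the semisimple algebra $E\otimes_FD^{\op}$. The usual proof of the Jordan normal form gives submodules $U_j$ such that
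\[
 D^n=\bigoplus_{j\geq1}\bigoplus_{0\leq i<j}x^iU_j,
\]
where $x^jU_j=0$ and $x^{j-1}$ is injective on $U_j$. Choose an antilinear automorphism $w_j$ of each $U_j$, and define $w(x^iy):=x^iw_jy$ for $y\in U_j$. Then $w$ is antilinear and commutes with $x$. Hence $g^\tau=g^{-1}=\epsilon\cdot g\cdot\epsilon^{-1}(1-x^2)^{-1}$, and (ii) again follows from \eqref{norms}.
\end{proof}

\section{Two filtrations}\label{secfil}

\subsection{Heights}
We label the periods by two real numbers $h,h'$, called heights, in a way that is compatible with parabolic induction. There are two cases.

In the \emph{split case}, put $E:=F\times F$, fix unitary characters $\alpha,\beta$ of $F^\times$, and put $\eta:=\alpha\beta$. Call $(n,h,h')$ \emph{admissible} if $n=p+q$ and $h'-h=p-q$ for some integers $p,q\geq0$. In that case put
\[
 H:=G_p\times G_q,\qquad \chi:=\alpha\nu^{-(h+h')/2}\otimes\beta\nu^{(h+h')/2}.
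\]

In the \emph{field case}, fix a separable quadratic extension $E/F$ and a unitary character $\mu$ of $E^\times$, and put $\eta:=\mu|_{F^\times}$. Call $(n,h,h')$ admissible if $h=h'=0$, and either $n=0$ or $E$ embeds in $\oM_n(D)$. In that case put $H:=B^\times$ and $\chi:=\mu\circ\Nrd_B$.

For a representation $\pi$ of $G_n$, let $C_{h,h'}(\pi)$ be its largest quotient on which $H$ acts by $\chi$. We set it equal to zero if $(n,h,h')$ is not admissible. Its dual is $\Hom_H(\pi,\chi)$. Put
\[
 m_{h,h'}(\pi):=\dim C_{h,h'}(\pi),\qquad \pi^*:=\pi^\vee\otimes\eta.
\]
In the split case, an irreducible representation $\rho$ of $G_1$ satisfies $m_{h,h'}(\rho)\neq0$ exactly when
\begin{equation}\label{step}
 h'=h+1,\ \rho=\alpha\nu^{-h-1/2},\qquad\text{or}\qquad h'=h-1,\ \rho=\beta\nu^{h-1/2}.
\end{equation}

\subsection{Periods of induced representations}
Let $(n,h,h')$ be admissible, let $n=n_1+\cdots+n_l$, and let $\Pi$ be a representation of $G_{n_1}\times\cdots\times G_{n_l}$. A \emph{type} $\omega$ consists of
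\begin{itemize}
\item a symmetric $l\times l$ matrix $(n_{ij})$ of non-negative integers with row sums $n_i$;
\item heights $h=h_0,h_1,\dots,h_l=h'$ such that every $(n_{ii},h_{i-1},h_i)$ is admissible.
\end{itemize}
Define a space $C_\omega(\Pi)$ as follows. Apply $J_{n_{i1},\dots,n_{il}}$ in the $i$-th variable for every $i$, to get a representation of $\prod_{i,j}G_{n_{ij}}$. Apply $C_{h_{i-1},h_i}$ in each variable $G_{n_{ii}}$. Finally, for all $i<j$, take the largest quotient on which the diagonal subgroup of $G_{n_{ij}}\times G_{n_{ji}}$ acts by $\eta$.

The next result is the geometric lemma for our pairs. In characteristic different from $2$ it is a case of the theory in \cite{Of}; see also \cite{Ma,BM}. We give a proof that works in every characteristic.

\begin{prp}\label{geom}
The space $C_{h,h'}(\Ind\Pi)$ has a finite filtration, functorial in $\Pi$ and indexed by the types, whose graded piece at $\omega$ is a quotient of $C_\omega(\Pi)$. If $l=2$ and $n_{12}=0$, then $C_\omega(\Pi)$ is a quotient of $C_{h,h'}(\Ind\Pi)$.
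\end{prp}
\begin{proof}
First let $l=2$. The group $H$ is the automorphism group of $V=D^n$ as a module over the semisimple algebra $E\otimes_FD^{\op}$. We describe its orbits on the $D$-subspaces $W$ of dimension $n_1$.

Let $V_1$ be the largest $E$-stable subspace of $W$, and let $W_0$ be a complement of $V_1$ in $W$. The map $E\otimes_FW_0\to V/V_1$ is injective. Indeed, let $\xi\in E\setminus F$ and $y,y'\in W_0$. If $y+\xi y'\in V_1$, then $Ey'\subset W$, so $y'=0$ and then $y=0$. Thus
\[
 V=V_1\oplus(E\otimes W_0)\oplus V_2,\qquad W=V_1\oplus W_0
\]
for some submodule $V_2$. The orbit of $W$ is determined by the isomorphism classes of $V_1$ and $V_2$. So the orbits correspond to the types, with $n_{ii}=\dim V_i$ and $n_{12}=\dim W_0$. In the split case $h_1=h+p_1-q_1$, where $p_i,q_i$ are the dimensions of the two $E$-eigenspaces in $V_i$.

Let $P\subset G_n$ be the stabilizer of $W$, and let $P'$ be that of the flag $V_1\subset W\subset EW$. Then $Q:=H\cap P$ equals $M\ltimes U$. Here $U$ is the unipotent radical of the stabilizer in $H$ of the flag $V_1\subset EW$, and
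\[
 M=H_1\times\GL(W_0)\times H_2,
\]
where $H_i$ is the automorphism group of the module $V_i$. The group $\GL(W_0)$ acts diagonally on $W/V_1$ and $EW/W$. The natural maps
\begin{align*}
 \Hom_{E,D}(E\otimes W_0,V_1)&\to\Hom_D(W_0,V_1),\\
 \Hom_{E,D}(V_2,E\otimes W_0)&\to\Hom_D(V_2,(E/F)\otimes W_0)
\end{align*}
are bijective. Hence $U$ and the unipotent radical of $P'$ have the same image in $\GL(W)\times\GL(V/W)$.

By Mackey theory, $(\Ind\Pi)|_H$ has a filtration whose graded pieces are the representations $\ind_Q^H(\Pi\delta_P^{1/2})$. The $(H,\chi)$-coinvariants of such a piece are the $(Q,\chi\delta_Q)$-coinvariants of $\Pi\delta_P^{1/2}$. These in turn are the coinvariants of $(J_{n_{11},n_{12}}\otimes J_{n_{21},n_{22}})\Pi$ for the group $M$ and the character $\chi\delta_Q\delta_{P'}^{-1/2}$.

Let $\delta_+$ and $\delta_-$ be the moduli of the action of $M$ on the $E$-linear and the antilinear elements of $\Hom_D(V_2,V_1)$. The $M$-modules $\Hom_D(W_0,V_1)$ and $\Hom_D(V_2,W_0)$ occur once in the Lie algebra of $U$, and twice in that of the unipotent radical of $P'$. The module $\End_D(W_0)$ has trivial modulus. Hence $\delta_Q\delta_{P'}^{-1/2}=(\delta_+/\delta_-)^{1/2}$.

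In the field case $\delta_+=\delta_-$, as one sees by composing with an antilinear automorphism of $V_1$. In the split case $\delta_+/\delta_-$ is trivial on $\GL(W_0)$, and equals
\[
 (\nu^{p_2-q_2}\otimes\nu^{q_2-p_2})\otimes(\nu^{q_1-p_1}\otimes\nu^{p_1-q_1})\quad\text{on }H_1\times H_2,
\]
where $p_1-q_1=h_1-h$ and $p_2-q_2=h'-h_1$. So in both cases $\chi\delta_Q\delta_{P'}^{-1/2}$ restricts to $\eta$ on $\GL(W_0)$, and to the characters with heights $(h,h_1)$ and $(h_1,h')$ on $H_1$ and $H_2$. The coinvariants of the piece are therefore $C_\omega(\Pi)$. The first assertion for $l=2$ follows, since taking coinvariants is right exact. If $n_{12}=0$, then $Q$ is parabolic in $H$, so the orbit is closed. This gives the second assertion.

For $l>2$, induce in stages and apply the case $l=2$ to $n=n_1+(n-n_1)$. This produces functors $J_{n_{11},r}$ and $J_{r,m}$ in the two variables. By \cite[Lemma 2.12]{BZ2}, the result has a functorial filtration indexed by the decompositions $r=n_{21}+\cdots+n_{l1}$. A graded piece is obtained by applying $J_{n_{j1},n_j-n_{j1}}$ in the $j$-th variable of $\Pi$ for each $j\geq2$, and inducing to $G_r\times G_m$. By Frobenius reciprocity, taking coinvariants for the diagonal $G_r$ amounts to applying $J_{n_{21},\dots,n_{l1}}$ in the other copy of $G_r$ and taking coinvariants for the diagonal $\prod_{j\geq2}G_{n_{j1}}$. It remains to apply the case $l-1$ to $G_m$ and the heights $(h_1,h')$. By functoriality, this is compatible with the actions of the other factors.
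\end{proof}

We shall often use the following consequence of the definition of $C_\omega$. Let $\pi_1,\dots,\pi_l$ have finite length, and suppose that $C_\omega(\pi_1\otimes\cdots\otimes\pi_l)\neq0$. Then there are irreducible subquotients $\sigma_{i1}\otimes\cdots\otimes\sigma_{il}$ of $J_{n_{i1},\dots,n_{il}}(\pi_i)$ such that
\begin{equation}\label{pieces}
 \sigma_{ji}\cong\sigma_{ij}^*\quad(i\neq j),\qquad m_{h_{i-1},h_i}(\sigma_{ii})\neq0.
\end{equation}

\subsection{Linear periods and Shalika periods}
For the rest of this section we are in the split case. For a representation $\pi$ of $G_{2p}$, put $m_{\Sh}(\pi):=\dim\Hom_{S_p}(\pi,\psi_\eta)$. The next lemma replaces the zeta integrals of \cite{FJ}, which are used in \cite{JR,CS} to compare the two kinds of periods.

\begin{lem}\label{rank}
Let $\pi$ be a finite length representation of $G_n$.
\begin{itemize}
\item[(a)] If $h>h'$ and $m_{h,h'}(\pi)\neq0$, then some word of $\pi$ ends with the character $\beta\nu^{h+a-1/2}$ of $G_1$, for some integer $a\geq0$.
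\item[(b)] If $n$ is even and no word of $\pi$ ends with $\beta\nu^{h+a-1/2}$ for an integer $a\geq1$, then $m_{h,h}(\pi)\leq m_{\Sh}(\pi)$.
\item[(c)] Let $n$ be even and let $\eta$ be a given unitary character. Then there are unitary characters $\alpha,\beta$ with $\alpha\beta=\eta$ for which $m_{0,0}(\pi)=m_{\Sh}(\pi)$.
\end{itemize}
\end{lem}
\begin{proof}
In all three cases $H=G_p\times G_q$ with $p\leq q$. Let $N\cong\oM_{p\times q}(D)$ be the unipotent radical of the standard parabolic subgroup with Levi factor $H$. The $H$-orbits of characters of $N$ are indexed by the rank $r\in\{0,\dots,p\}$.

Put $a:=p-r$ and $b:=q-r$, and write matrices in blocks of sizes $(a,r,r,b)$. The orbit of rank $r$ contains $\psi_r(x):=\psi(\Trd x_{23})$. The stabilizer of $\psi_r$ in $H$ is $Q_r=M_r\ltimes U_r$. Here $M_r=G_a\times G_r\times G_b$ with $G_r$ embedded diagonally, and $U_rN$ is the unipotent radical of the standard parabolic subgroup of type $(a,r,r,b)$. View $\pi$ as an $H$-equivariant sheaf on the dual group of $N$, as in \cite[Section 5]{BZ1}. This gives $H$-subrepresentations
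\[
 \pi=\pi^0\supset\pi^1\supset\cdots\supset\pi^{p+1}=0,\qquad \pi^r/\pi^{r+1}\cong\ind_{Q_r}^H(\pi_{N,\psi_r}).
\]

On $M_r$ we have $\delta_{Q_r}=\nu^r\otimes\nu^{b-a}\otimes\nu^{-r}$. The square root of the modulus character of the parabolic subgroup of type $(a,2r,b)$ restricts to $\nu^{r+b/2}\otimes\nu^{b-a}\otimes\nu^{-r-a/2}$. Since $h-h'=b-a$, dividing $\chi\delta_{Q_r}$ by this square root gives
\[
 \chi_r:=\alpha\nu^{-h-a/2}\otimes\eta\otimes\beta\nu^{h+a-b/2}.
\]
Let $\Sigma_r$ be the twisted Jacquet module of $J_{a,2r,b}(\pi)$ with respect to $\psi_r$ in the middle variable. By Shapiro's lemma for smooth homology, and the exactness of $U_r$-coinvariants,
\begin{equation}\label{shapiro}
 \oH_i\big(H,(\pi^r/\pi^{r+1})\otimes\chi^{-1}\big)\cong\oH_i(M_r,\Sigma_r\otimes\chi_r^{-1}),\qquad i\geq0.
\end{equation}

Suppose that $b>0$ and that \eqref{shapiro} is non-zero for $i=0$. Then $J_{a,2r,b}(\pi)$ has a constituent whose last factor is the character $\beta\nu^{h+a-b/2}$ of $G_b$. The word of this character ends with $\beta\nu^{h+a-1/2}$. This proves (a). If $p=q$, then $a=b$. In that case, for $a=0$ and $i=0$, the dual of \eqref{shapiro} is $\Hom_{S_p}(\pi,\psi_\eta)$. This proves (b).

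For (c), let $\varpi$ be a uniformizer of $F$. For each $a\geq1$, the central element $\varpi 1_a$ of $G_a$ satisfies a non-zero polynomial on the finite length representation $J_{a,2r,a}(\pi)$, and hence on $\Sigma_r$. This polynomial does not depend on $\alpha$. Choose an unramified unitary $\alpha$ such that $\chi_r(\varpi1_a)$ is not a root of it for any $a=1,\dots,p$, and put $\beta:=\eta\alpha^{-1}$. Central elements act trivially on homology, so \eqref{shapiro} vanishes for all $i$ and all $r<p$. The long exact sequence then gives $C_{0,0}(\pi)=C_{0,0}(\pi^p)$, whose dual is $\Hom_{S_p}(\pi,\psi_\eta)$.
\end{proof}

\subsection{Weights}
Let $\phi:\R\to\R$ be an odd function. Give an irreducible cuspidal representation $\rho$ of $G_m$ the \emph{weight} $m\,\phi(e(\rho))$. The weight of a word is the sum of the weights of its letters. For irreducible $\sigma$, let $\lambda(\sigma)$ be the weight of any of its words. Since $\eta$ is unitary, $\lambda(\sigma^*)=-\lambda(\sigma)$. Choose a function $\Phi:\R\to\R$ such that
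\[
 \Phi(y+1)-\Phi(y)=\phi(y+1/2),\qquad y\in\R.
\]

\begin{lem}\label{weight}
If $\sigma$ is irreducible and $m_{h,h'}(\sigma)\neq0$, then $\lambda(\sigma)=\Phi(h)-\Phi(h')$.
\end{lem}
\begin{proof}
Let $\sigma$ be a representation of $G_n$. We use induction on $n$. The case $n=0$ is trivial, and the case $n=1$ follows from \eqref{step}.

Let $\sigma$ be cuspidal and $n\geq2$. Lemma \ref{rank}(a) excludes $p<q$, and exchanging the two blocks of $H$ excludes $p>q$. So $p=q$ and $h=h'$. Then $\chi$ is unitary on the center of $G_n$. Hence $e(\sigma)=0$ and $\lambda(\sigma)=0$.

Otherwise $\sigma$ is a quotient of $\pi_1\times\pi_2$, where the $\pi_i$ are irreducible representations of smaller groups. By Proposition \ref{geom}, \eqref{pieces} and the induction hypothesis,
\[
 \lambda(\sigma)=\lambda(\sigma_{11})+\lambda(\sigma_{22})=\Phi(h)-\Phi(h_1)+\Phi(h_1)-\Phi(h').\qedhere
\]
\end{proof}

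\section{Proof of Theorems \ref{thmA} and \ref{thmC}}\label{secAC}

\subsection{Reduction to the neutral part}
We allow both the split case and the field case. Assume that $h-h'\in\Z$ and $h\geq|h'|$, and put
\[
 t:=\max(h-1/2,\,0).
\]
Let $\Delta$ be irreducible and essentially square integrable. Call it
\begin{itemize}
\item \emph{positive} if $e(\Delta)>0$ and $e^+(\Delta)>t$;
\item \emph{negative} if $e(\Delta)<0$ and $e^-(\Delta)<-t$;
\item \emph{neutral} otherwise.
\end{itemize}
Thus $\Delta$ is neutral exactly when
\begin{equation}\label{neutral}
 e(\Delta)=0\qquad\text{or}\qquad -t\leq e^-(\Delta)\leq e^+(\Delta)\leq t.
\end{equation}
For a standard module $\pi$, let $\pi_+$, $\pi_0$ and $\pi_-$ be the standard modules formed by its positive, neutral and negative factors. If $t=0$, then all factors of $\pi_0$ have exponent $0$, so $\pi_0$ is irreducible and unitary.

\begin{prp}\label{reduce}
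For every standard module $\pi$, one has $m_{h,h'}(\pi)\leq m_{h,h'}(\pi_0)$.
\end{prp}
\begin{proof}
Suppose that $\Delta\prec\Delta'$. If $\Delta$ is positive, so is $\Delta'$. If $\Delta'$ is negative, so is $\Delta$. Hence $\pi\cong\pi_+\times\pi_0\times\pi_-$ by (S4).

Define weights by the odd non-decreasing function
\[
 \phi(x):=\begin{cases}x,&|x|>t,\\0,&|x|\leq t.\end{cases}
\]
Let $x_1>\cdots>x_l$ be an arithmetic progression. Pairing $x_i$ with $x_{l+1-i}$ shows that $\sum_i\phi(x_i)\geq0$ if $x_1+x_l\geq0$. The inequality is strict if $x_1+x_l>0$ and $x_1>t$. Apply this, and the same statement with signs reversed, to the words in (S1) and then to their shuffles. We obtain:
\begin{itemize}
\item non-empty prefixes of words of $\pi_+$ have positive weight;
\item prefixes of words of $\pi_0$ have weight $\geq0$, and suffixes have weight $\leq0$;
\item non-empty suffixes of words of $\pi_-$ have negative weight.
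\end{itemize}

Let $\omega$ be a type with $C_\omega(\pi_+\otimes\pi_0\otimes\pi_-)\neq0$. Take $\sigma_{ij}$ as in \eqref{pieces}, and put $\lambda_{ij}:=\lambda(\sigma_{ij})$. We claim that
\begin{equation}\label{ends}
 \lambda_{11}\leq0\leq\lambda_{33}.
\end{equation}
In the field case $\phi(x)=x$, and the $\sigma_{ii}$ have unitary central characters. So $\lambda_{ii}=0$.

In the split case consider $x\in h+\frac12+\Z$. We have $\phi(x)\geq0$ if $x>h$, and $\phi(x)\leq0$ if $x<h$. So the minimum of $\Phi$ on $h+\Z$ is attained at $h$. If $h'<x<h$, then $|x|\leq h-\frac12$ because $h'\geq-h$, so $\phi(x)=0$. Thus the minimum is also attained at $h'$. By Lemma \ref{weight}, $\lambda_{11}=\Phi(h)-\Phi(h_1)$ and $\lambda_{33}=\Phi(h_2)-\Phi(h')$. This proves \eqref{ends}.

Now $\lambda_{21}$ is the weight of a prefix of a word of $\pi_0$, so $\lambda_{12}=-\lambda_{21}\leq0$. Hence $\lambda_{11}+\lambda_{12}\leq0$. This sum is the weight of a prefix of a word of $\pi_+$, so $n_{11}=n_{12}=0$. Similarly $\lambda_{32}=-\lambda_{23}\geq0$, so $\lambda_{32}+\lambda_{33}\geq0$ and $n_{32}=n_{33}=0$.

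Thus $h_1=h$ and $h_2=h'$, and at most one type contributes. For this type, $C_\omega$ is the tensor product of $C_{h,h'}(\pi_0)$ with the space of $\eta$-coinvariants of $\pi_+\otimes\pi_-$. The latter has dimension at most one by Lemma \ref{pairing}. The result follows from Proposition \ref{geom}.
\end{proof}

\begin{lem}\label{equal}
In the split case, let $h=h'\geq0$, and let $\pi$ be a standard module with $m_{h,h}(\pi)\neq0$. Then $\pi_0$ is a representation of some $G_{2r}$, and $m_{h,h}(\pi)\leq m_{\Sh}(\pi_0)$.
\end{lem}
\begin{proof}
By Proposition \ref{reduce}, $0<m_{h,h}(\pi)\leq m_{h,h}(\pi_0)$, which gives the first assertion. By \eqref{neutral}, the last letter of a word of $\pi_0$ has exponent at most $t$. Since $t<h+\frac12$, Lemma \ref{rank}(b) applies to $\pi_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
After twisting $\pi$ by a real power of $\nu$, we may assume that $\eta$ is unitary. Choose $\alpha,\beta$ as in Lemma \ref{rank}(c), and take $h=h'=0$. Then $t=0$, so $\pi_0$ is irreducible and unitary. If $m_{\Sh}(\pi)\neq0$, then Lemma \ref{equal} and Proposition \ref{unitary} give
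\[
 m_{\Sh}(\pi)=m_{0,0}(\pi)\leq m_{\Sh}(\pi_0)\leq1.
\]

\subsection{Proof of Theorem \ref{thmC}}
Every positive character of $B^\times$ is the restriction of a real power of $\nu$. So we may assume that $\mu$ is unitary. We are then in the field case, with $t=0$. Propositions \ref{reduce} and \ref{unitary} give $m_{0,0}(\pi)\leq m_{0,0}(\pi_0)\leq1$.

\section{Proof of Theorem \ref{thmB}}\label{secB}

We use induction on $n=p+q$, for all $D$ and $\chi$ at once. Characters of $G_p$ and $G_q$ factor through the reduced norm. After twisting $\pi$ by a real power of $\nu$, we may write
\[
 \chi=\alpha\nu^{-c}\otimes\beta\nu^{c}
\]
with $\alpha,\beta$ unitary and $c\in\R$. Exchanging the two blocks if necessary, we assume that $p\leq q$.

The map $g\mapsto{}^tg^{-1}$ is an isomorphism $\GL_n(D)\to\GL_n(D^{\op})$. It preserves standard modules and the sizes of the two blocks, and it changes $c$ into $-c$. So we may also assume that $c\geq0$. Put
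\[
 h:=c+\frac{q-p}2,\qquad h':=c-\frac{q-p}2.
\]
Then $h\geq|h'|$, and we must show that $m_{h,h'}(\pi)\leq1$.

\subsection{The case $p=q$}
This follows from Lemma \ref{equal} and from Theorem \ref{thmA} for the standard module $\pi_0$. The induction hypothesis is not used, so this case is now proved for all $n$.

\subsection{The case $p<q$ and $h=1/2$}
Here $h'=-1/2$ and $t=0$. View $\alpha$ as a character of $G_1$. All factors of $\pi_0\times\alpha$ have exponent $0$, so it is a standard module. By \eqref{step}, $m_{-1/2,1/2}(\alpha)=1$. Proposition \ref{reduce}, the last assertion of Proposition \ref{geom}, and the case $p=q$ give
\[
 m_{1/2,-1/2}(\pi)\leq m_{1/2,-1/2}(\pi_0)\leq m_{1/2,1/2}(\pi_0\times\alpha)\leq1.
\]

\subsection{The case $p<q$ and $h>1/2$}
Here $t=h-1/2>0$. By Proposition \ref{reduce} we may assume that all factors of $\pi$ are neutral. Consider the characters
\[
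 \rho:=\beta\nu^{t},\qquad \rho^*=\alpha\nu^{-t}
\]
of $G_1$. Suppose that they occur $k$ and $k'$ times among the factors of $\pi$, and let $\pi'$ be the standard module formed by the other factors.

By \eqref{neutral}, every factor $\Delta$ of $\pi$ satisfies $e^-(\Delta)\leq t$ and $e^+(\Delta)\geq-t$. Equality in either one forces $\Delta$ to be cuspidal. So (S4) gives
\[
 \pi\cong\rho^{\times k}\times\pi'\times(\rho^*)^{\times k'}.
\]
Moreover, no word of $\pi'$ begins with $\rho^*$, and none ends with $\rho\nu^a$ for $a\geq0$. By Lemma \ref{rank}(a),
\begin{equation}\label{vanish}
 m_{h,y}(\pi')=0\quad\text{for all }y<h.
\end{equation}

Let $\omega$ be a type with $C_\omega(\rho^{\times k}\otimes\pi'\otimes(\rho^*)^{\times k'})\neq0$, and take $\sigma_{ij}$ as in \eqref{pieces}. We show that $\omega$ is unique.

All letters of $\sigma_{21}\cong\sigma_{12}^*$ equal $\rho^*$, and all letters of $\sigma_{23}\cong\sigma_{32}^*$ equal $\rho$. Hence $n_{21}=n_{23}=0$.

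Next apply Lemma \ref{weight} to the odd function $\phi$ that equals $\pm1$ at $\pm t$ and vanishes elsewhere. Then $\lambda(\sigma_{11})=n_{11}$ and $\lambda(\sigma_{33})=-n_{33}$. Any two values of $\Phi$ on $h+\Z$ differ by at most $1$. Hence $n_{11}\leq1$ and $n_{33}\leq1$.

If $n_{33}=0$, then $h_2=h'$. Suppose that $n_{33}=1$, so that $m_{h_2,h'}(\rho^*)\neq0$, and compare exponents in \eqref{step}. The value $h_2=h'-1$ would give $h'=h$, which is false. So $h_2=h'+1$ and $h'=-h$, that is, $h_2=1-h$. In both cases $h_2$ is determined by $n_{33}$, and $h_2<h$.

If $n_{11}=0$, then $h_1=h$. So $C_{h,h_2}(\pi')$ is a tensor factor of $C_\omega$, and $C_\omega=0$ by \eqref{vanish}. Therefore $n_{11}=1$. Since $\rho$ has positive exponent, \eqref{step} gives $h_1=h-1$. It follows that $k\geq1$, $n_{13}=k-1$ and $n_{33}=k'-k+1$. Thus $\omega$ is unique.

By Lemma \ref{kato}, this $C_\omega$ is the tensor product of $C_{h-1,h_2}(\pi')$ with the space of $\eta$-coinvariants of $\rho^{\times(k-1)}\otimes(\rho^*)^{\times(k-1)}$. The latter space is one dimensional. By Proposition \ref{geom}, either $m_{h,h'}(\pi)=0$, or $k\geq1$ and
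\[
 m_{h,h'}(\pi)\leq m_{h-1,h_2}(\pi').
\]
In the second case $\pi'$ is a standard module of a smaller group, so the right-hand side is at most one by the induction hypothesis. This completes the proof of Theorem \ref{thmB}.

\begin{thebibliography}{ALMSY}

\bibitem[ALMSY]{ALMSY} U. K. Anandavardhanan, H. Lu, N. Matringe, V. S\'echerre and C. Yang, \emph{The sign of linear periods}, with an appendix by M. Suzuki and H. Tamori, arXiv:2402.12106.

\bibitem[BHLS]{BHLS} A. I. Badulescu, G. Henniart, B. Lemaire and V. S\'echerre, \emph{Sur le dual unitaire de $\GL_r(D)$}, Amer. J. Math. 132 (2010).

\bibitem[BDK]{BDK} J. Bernstein, P. Deligne and D. Kazhdan, \emph{Trace Paley--Wiener theorem for reductive $p$-adic groups}, J. Analyse Math. 47 (1986).

\bibitem[BZ1]{BZ1} J. Bernstein and A. Zelevinsky, \emph{Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).

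\bibitem[BZ2]{BZ2} J. Bernstein and A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem[BM]{BM} P. Broussous and N. Matringe, \emph{Multiplicity one for pairs of Prasad--Takloo-Bighash type}, arXiv:1903.11051.

\bibitem[Ch]{Ch} K. Y. Chan, \emph{Ext-multiplicity theorem for standard representations of $(\GL_{n+1},\GL_n)$}, Math. Z. 303 (2023).

\bibitem[CS]{CS} F. Chen and B. Sun, \emph{Uniqueness of twisted linear periods and twisted Shalika periods}, Sci. China Math. 63 (2020); arXiv:1703.06238.

\bibitem[FJ]{FJ} S. Friedberg and H. Jacquet, \emph{Linear periods}, J. Reine Angew. Math. 443 (1993).

\bibitem[GK]{GK} I. M. Gelfand and D. Kazhdan, \emph{Representations of the group $\GL(n,K)$ where $K$ is a local field}, in: Lie groups and their representations, Halsted, New York, 1975.

\bibitem[Guo]{Guo} J. Guo, \emph{Uniqueness of generalized Waldspurger model for $\GL(2n)$}, Pacific J. Math. 180 (1997).

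\bibitem[Gur]{Gur} M. Gurevich, \emph{On a local conjecture of Jacquet, ladder representations and standard modules}, Math. Z. 281 (2015).

\bibitem[JR]{JR} H. Jacquet and S. Rallis, \emph{Uniqueness of linear periods}, Compositio Math. 102 (1996).

\bibitem[Kl]{Kl} A. Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge Univ. Press, 2005.

\bibitem[LM]{LM} E. Lapid and A. M\'inguez, \emph{On parabolic induction on inner forms of the general linear group over a non-archimedean local field}, Selecta Math. 22 (2016).

\bibitem[LLX]{LLX} Y. Li, H. Lu and J. Xiao, \emph{Uniqueness of twisted linear periods}, arXiv:2610.26983.

\bibitem[LX]{LX} Y. Li and J. Xiao, \emph{Uniqueness of twisted linear periods over Archimedean division algebras}, arXiv:2610.19875.

\bibitem[Lu1]{Lu1} H. Lu, \emph{The generalized linear period}, arXiv:2004.00447.

\bibitem[Lu2]{Lu2} H. Lu, \emph{Multiplicity one for the pair $(\GL_n(D),\GL_n(E))$}, Transform. Groups 28 (2023).

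\bibitem[Lu3]{Lu3} H. Lu, \emph{The generalized linear period and the Shalika period over a division algebra}; see the account in \cite[Section 1]{LLX}.

\bibitem[Ma]{Ma} N. Matringe, \emph{On the local Bump--Friedberg $L$-function}, J. Reine Angew. Math. 709 (2015).

\bibitem[Ni]{Ni} C. Nien, \emph{Uniqueness of Shalika models}, Canad. J. Math. 61 (2009).

\bibitem[Of]{Of} O. Offen, \emph{On parabolic induction associated with a $p$-adic symmetric space}, J. Number Theory 170 (2017).

\bibitem[Sh]{Sh} H. Sharma, \emph{On generalized linear periods for inner forms of $\GL_n$}, arXiv:2611.34177.

\bibitem[Ta]{Ta} M. Tadi\'c, \emph{Induced representations of $\GL(n,A)$ for $p$-adic division algebras $A$}, J. Reine Angew. Math. 405 (1990).

\bibitem[TW]{TW} P. Tingley and B. Webster, \emph{Mirkovi\'c--Vilonen polytopes and Khovanov--Lauda--Rouquier algebras}, Compos. Math. 152 (2016).

\end{thebibliography}

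\end{document}
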